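# Detection of Hidden Gaussian Random Fields: Nearest-Neighbor Dependency Suffices under Arbitrary Placement and Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The detection of a Gaussian random field from noisy or quantized sensor readings is analyzed. The field is Matérn of any smoothness, or belongs to a wider nonstationary class. Each sensor may have its own likelihood, provided that it is log-concave in the field value. The readings are shown to be approximately Markov: given the readings in a shell, the information between its inside and its outside obeys a bound that does not depend on the number, the locations or the accuracy of the sensors. It follows that conditioning each reading on its $m$ nearest predecessors costs $O(1/m)$ in Kullback-Leibler divergence per sensor, up to a squared logarithm of the sensor density. This holds for every placement and every ordering, and no other choice of $m$ predecessors improves the order $1/m$ in general. For Poisson placement, the Neyman-Pearson error exponent against independence is expressed as a limit of local quantities, and the nearest-neighbor detector attains it up to the same error. The proof splices two posterior distributions along an optimal transport map.

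## I. Introduction

A fusion center that receives correlated readings needs their joint likelihood, which is rarely tractable. For one-bit sensors in a Gaussian field, it is an orthant probability whose dimension is the size of the network. The usual remedy is to let each reading depend on a few nearby ones.

Anandkumar, Tong and Swami [1] derived the detection error exponent when nearest-neighbor dependency holds exactly. They described this dependency as a simplifying assumption, and they left open both hidden fields and correlation under the null hypothesis. These issues are related. Most physical field models are not Markov, and a field that is Markov generally ceases to be so once it is sampled, corrupted by noise or quantized. It is therefore necessary to know how much a detector loses by treating the readings as if they had nearest-neighbor dependency.

In this paper, we bound this loss with no assumption on the placement. Let $n$ sensors be listed in any order, and let $P$ be the law of their readings. Let $Q_m$ be the law obtained by conditioning each reading only on its $m$ nearest predecessors. We prove that

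$$
\mathrm{KL}(P\|Q_m)\le \frac{C}{m}\sum_{i=1}^n\Big(1+\log_+\frac1{\kappa\rho_i}\Big)^2 ,\tag{1}
$$

where $1/\kappa$ is the correlation length and $\rho_i$ is the distance from sensor $i$ to its $m$th nearest sensor. For a Matérn field, $C$ depends only on the dimension and the smoothness. It does not depend on the noise levels or on the quantizers. In particular, $m$ may be far smaller than the number of sensors within one correlation length.

### A. Related Work and Contributions

Distributed inference for Markov random fields on random networks is studied further in [2]. Error exponents for hidden Gauss-Markov fields on a lattice are derived in [3], by spectral methods that need Gaussian readings. Quantized detection of correlated processes is analyzed in [4] in the limit of fine quantization. Local transformations of a Markov field can destroy even the Gibbs property [5].

In spatial statistics, $Q_m$ is the Vecchia approximation [6], which underlies nearest-neighbor Gaussian processes [7]. Its accuracy is attributed to the screening effect [8], and it depends on the ordering [9]. The closest result to ours is due to Schäfer, Katzfuss and Owhadi [10]; see also [11]. They obtain an error that is exponentially small in $m^{1/d}$. This is much faster than (1), but it requires noiseless readings, homogeneously spread points, the maximin ordering, and a covariance given by an elliptic boundary-value problem of integer order. Noise is handled in [10] by approximating the latent field instead. Wasserstein bounds for a related construction are given in [12], and posterior contraction rates in [13]. Vecchia products are used for orthant probabilities in [14].

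To our knowledge, no bound valid for all placements and orderings was known, even for Gaussian noise, and no comparable bound was known for quantized readings. We obtain:

- an approximate Markov property of the readings (Theorem 1);
- the bound (1), and a converse showing that the order $1/m$ is optimal (Theorems 2 and 3);
- guarantees for the nearest-neighbor detector, in finite networks and in error exponent (Theorems 4 and 5).

The proof draws on several known ideas. Lemma 1 is related to the Caccioppoli estimates of numerical homogenization [15]. Lemma 2 adapts McCann's displacement interpolation [16] to weights that vary between coordinates, in the spirit of the four-function Prékopa-Leindler inequalities of [17]. Lemma 3 uses the contractivity of the reversed heat flow for log-concave laws, as in [18], [19]. Their combination into a bound on conditional mutual information is new.

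### B. Notation and Organization

We write $B(c,r)$ for a closed ball in $\mathbb R^d$, and $B(r)=B(0,r)$. Mutual information is denoted by $I$, and the quadratic Wasserstein distance by $W_2$. We put $\log_+=\max(\log,0)$.

Fix $\nu>0$ and $s=\nu+d/2$. For an open set $U$, $|u|_{s,U}$ is the Sobolev-Slobodeckij seminorm of order $s$ on $U$, and $|u|_s=|u|_{s,\mathbb R^d}$. Define

$$
w(x)=(1+|x|)^{-d-2s},\qquad \|u\|_w^2=\int u^2w,\qquad \varphi(t)=\log(1+t^{-\nu}).
$$

The positive constants $C$ and $c$ depend only on $d$, $\nu$ and the constant $c_0$ of Definition 1.

Section II describes the model. Section III establishes the approximate Markov property, and Section IV applies it to nearest-neighbor dependency. Section V treats the testing problem, Section VI derives the error exponent, and Section VII concludes. Proofs are in the Appendix.

## II. Hidden Gaussian Random Field

**Definition 1 (Regular Field).** A centered Gaussian field $Z$ on $\mathbb R^d$ is *regular*, with smoothness $\nu$ and correlation length $1/\kappa$, if its reproducing-kernel Hilbert space is $H^s(\mathbb R^d)$ and the inner product $\mathcal E$ of this space has the following two properties. Writing $\mathcal E(u)=\mathcal E(u,u)$,

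$$
c_0^{-1}\mathcal E(u)\le |u|_s^2+\kappa^{2s}\|u\|_{L^2}^2\le c_0\,\mathcal E(u).\tag{2}
$$

Whenever the supports of $u$ and $v$ are at positive distance,

$$
|\mathcal E(u,v)|\le c_0\iint \frac{|u(x)v(y)|}{|x-y|^{d+2s}}\,dx\,dy.\tag{3}
$$

The Matérn field has $\mathcal E(u)=\int(\kappa^2+|\xi|^2)^s|\hat u(\xi)|^2d\xi$, with the unitary Fourier transform. It is regular, with $c_0$ depending only on $d$ and $\nu$. Indeed, for integer $s$ the left side of (3) vanishes. For other $s$, the kernel of $(\kappa^2-\Delta)^s$ away from the origin is

$$
\frac1{\Gamma(-s)}\int_0^\infty e^{-\kappa^2t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,t^{-1-s}\,dt=O(|x|^{-d-2s}),
$$

uniformly in $\kappa$. The case $\nu=1/2$ is the exponential correlation function. Every local form satisfying (2) is also covered, including elliptic forms with rough, spatially varying coefficients.

By (2) and Sobolev embedding, $\operatorname{Var}Z(x)\le C\kappa^{-2\nu}$. The rescaled field $r^{-\nu}Z(c+r\,\cdot)$ is regular with the same $c_0$ and with $\kappa r$ in place of $\kappa$.

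**Definition 2 (Log-Concave Sensors).** Sensors at distinct locations $x_1,\dots,x_n$ produce readings $Y_1,\dots,Y_n$ that are conditionally independent given $Z$. The reading $Y_i$ has density $p_i(y\mid Z(x_i))$ with respect to a $\sigma$-finite measure. For each $y$, the function $z\mapsto p_i(y\mid z)$ is log-concave. It is allowed to vanish.

The definition covers:

- additive noise with any log-concave density;
- any quantizer whose cells are intervals, with or without such noise;
- censored readings, logistic responses, and Poisson counts with a logarithmic link.

The sensors may all be different. A mean function or a constant multiple of $Z$ can be absorbed into them. Throughout the paper, $Z$ is regular and the sensors are log-concave. We write $Y_{<i}=(Y_1,\dots,Y_{i-1})$.

## III. Approximate Markov Property

We measure how far a new reading in $B(1)$ changes the posterior law of the field outside $B(2)$. We first bound this change by a transport cost, and then sum these costs over all the sensors.

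### A. Splicing Two Posteriors

**Lemma 1 (Cutoff).** There is a smooth function $\chi:\mathbb R^d\to[0,1]$, equal to $1$ on $B(1)$ and to $0$ for $|x|\ge2$, such that for all $u\in H^s$,

$$
\mathcal E(\chi u,(1-\chi)u)\ge -C\|u\|_w^2 .
$$

*Proof:* See Appendix A. ∎

No derivative of $u$ appears on the right side. This matters because samples of $Z$ have infinite energy.

For a finite set $S\subset\mathbb R^d$, let $\Theta$ be the inverse covariance matrix of $Z_S$. For $z\in\mathbb R^S$, let $Jz$ be the function of least energy that equals $z$ on $S$. Then $\mathcal E(Jz)=z^T\Theta z$ and $JZ_S=\mathbb E[Z\mid Z_S]$. Given positive weights $\omega_a$, put $|z|_\omega^2=\sum_{a\in S}\omega_az_a^2$.

**Lemma 2 (Splicing).** Let $\mu$ and $\mu'$ be probability densities on $\mathbb R^S$ of the form

$$
\mu(z)\propto\exp\Big(-\tfrac12z^T\Theta z-\sum_{a\in S}V_a(z_a)\Big),\qquad \mu'(z)\propto\mu(z)e^{-V(z_b)},
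$$

where $V_a,V:\mathbb R\to(-\infty,\infty]$ are convex and $b\in S\cap B(1)$. Let $(X,X')$ be the optimal coupling of $\mu$ and $\mu'$ for the cost $|\cdot|_\omega^2$. Then the marginals on the coordinates with $|a|\ge2$ satisfy

$$
\mathrm{KL}(\mu'_{\rm out}\|\mu_{\rm out})\le C\,\mathbb E\|J(X'-X)\|_w^2 .
$$

*Proof:* See Appendix B. ∎

The proof exchanges the outer parts of $X$ and $X'$ by means of $\chi$. By convexity, the exchange cannot decrease the product of the sensor likelihoods. This is why the number and the accuracy of the sensors do not appear in the bound.

### B. Summing the Transport Costs

Call a density *$\lambda$-confined* if it is a log-concave function times a Gaussian density of covariance $\lambda\,\mathrm{Id}$. Let $\gamma_t$ denote the law $\mathcal N(0,t\,\mathrm{Id})$.

**Lemma 3 (Smoothing).** Let $\mu$ be $\lambda$-confined, and let $\mu'$ have a finite second moment. Put $K_k=\mathrm{KL}(\mu'*\gamma_{2^{-k}}\|\mu*\gamma_{2^{-k}})$. Then

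$$
W_2(\mu',\mu)\le\sqrt{2(1+\lambda)}\sum_{k\ge0}\sqrt{2^{-k}K_k}.
$$

*Proof:* See Appendix C. ∎

For successive posteriors, the expectation of $K_k$ is a conditional mutual information, which can be summed by the chain rule.

When $\kappa$ is small, the field has a polynomial trend of large variance. To remove it, fix points $z_1,\dots,z_q\in B(1)$ that are unisolvent for polynomials of degree at most $\lceil s\rceil-1$. Introduce fictitious readings $T_l=Z(z_l)+N_l$, with independent standard Gaussian $N_l$. Put $Z^\circ=Z-\mathbb E[Z\mid T]$.

**Lemma 4 (Discretization).** There is a constant $\theta\in(0,1)$, depending only on $d$ and $\nu$, with the following property. For every $\epsilon>0$ and every finite set of locations, there are a finite set $S$ containing these locations and the $z_l$, positive weights $\omega$, and a linear map $\Pi$ from $\mathbb R^S$ to functions on $\mathbb R^d$, such that

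$$
\|\Pi z\|_w=|z|_\omega,\qquad \mathbb E\|(J-\Pi)Z^\circ_S\|_w^2\le\epsilon,\qquad \sum_j\lambda_j^\theta\le C\min(1,\kappa^{-\nu}).
$$

Here $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of the covariance of $Z^\circ_S$ in the norm $|\cdot|_\omega$.

*Proof:* See Appendix D. ∎

**Theorem 1 (Approximate Markov Property).** Fix any placement, any ordering and any ball $B(c,r)$. Let $\mathcal N_i$ be the set of $j<i$ with $x_j\in B(c,2r)$. Then

$$
\sum_{i:\,x_i\in B(c,r)}I(Y_i;Y_{<i}\mid Y_{\mathcal N_i})\le C\varphi(\kappa r).\tag{4}
$$

In particular, the readings in $B(c,r)$, in the shell $B(c,2r)\setminus B(c,r)$, and outside $B(c,2r)$ satisfy

$$
I(Y_{\rm in};Y_{\rm out}\mid Y_{\rm shell})\le C\varphi(\kappa r).\tag{5}
$$

*Proof:* See Appendix E. ∎

The shell in (5) may be empty, densely filled, or occupied only along a curve. The bound is the same in every case.

Some condition on the sensors is needed. Take $d=1$, exponential correlation and $\kappa=r=1$. Let sensors at $1$ and just beyond $2$ report $\lfloor Z/h\rfloor$, and let closely spaced sensors between them report $Z$ modulo $h$. The shell reveals the increments of $Z$ but not its level. As the spacing tends to zero, the inner reading and the shell determine the outer reading. The left side of (5) then grows like $\log(1/h)$.

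## IV. Nearest-Neighbor Dependency

Let $\mathrm{pa}(i)$ consist of the $\min(m,i-1)$ predecessors nearest to $x_i$, with ties broken arbitrarily. With $p$ denoting densities under $P$, the nearest-neighbor model $Q_m$ has density

$$
q_m(y)=\prod_{i=1}^n p(y_i\mid y_{\mathrm{pa}(i)}).
$$

Each factor is a ratio of integrals of dimension at most $m+1$. The approximation error is

$$
\Delta_m:=\mathrm{KL}(P\|Q_m)=\sum_{i=1}^n I(Y_i;Y_{<i}\mid Y_{\mathrm{pa}(i)}).\tag{6}
$$

**Theorem 2 (Nearest Neighbors Suffice).** Let $1\le m<n$, and let $\rho_i$ be the distance from $x_i$ to the $m$th nearest of the other sensors. For every placement and every ordering,

$$
\Delta_m\le\frac Cm\sum_{i=1}^n\Big(1+\log_+\frac1{\kappa\rho_i}\Big)^2 .
$$

*Proof:* See Appendix F. ∎

Suppose, for example, that the sensors are at least $n^{-b}/\kappa$ apart for a fixed $b$. Then the error per sensor is $O(\log^2n/m)$, so polylogarithmically many neighbors make it vanish. For Gaussian noise, (6) is continuous in the noise variances. Hence the theorem also covers noiseless readings.

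**Theorem 3 (Converse).** For every Matérn field and every $m$, there are arbitrarily large regular grids with $\kappa\rho_i\ge c$ for all $i$, and a Gaussian noise level, with the following property. For every ordering and every choice of at most $m$ predecessors per sensor, nearest or not, the sum in (6) is at least $cn/m$.

*Proof:* See Appendix G. ∎

On these grids, Theorem 2 gives $\Delta_m\le Cn/m$. Its order in $m$ is therefore exact.

## V. Hypothesis-Testing Problem

We test

$$
\mathcal H_0:\ Y\sim P\qquad\text{vs.}\qquad\mathcal H_1:\ Y\sim P_1,
$$

where $P_1$ has density $p_1$ and the locations are known. The main case is a product law $P_1$. As in [20], and opposite to [1], the correlated field is the null hypothesis.

The *nearest-neighbor detector* accepts $\mathcal H_0$ when $\log(q_m/p_1)$ exceeds a threshold. For a product law $P_1$, this statistic is a sum of $n$ terms, each involving at most $m+1$ readings.

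**Theorem 4 (Finite Networks).** Let $\beta^*(\alpha)>0$ be the least type-II error probability among all tests with type-I error at most $\alpha$. For every $\delta>0$, some nearest-neighbor detector has type-I error at most $\alpha+2\delta$ and type-II error $\beta$ satisfying

$$
\log\beta\le\log\beta^*(\alpha)+\frac{\Delta_m+1}{\delta}+\log\frac1\delta .
$$

*Proof:* See Appendix H. ∎

By Theorem 2, the loss in $-\frac1n\log\beta$ is of order $1/m$, up to the logarithmic factor. This holds for each individual placement.

## VI. Neyman-Pearson Error Exponent

We now place the sensors according to a Poisson process of intensity $\lambda$ on a cube of volume $n/\lambda$. They are ordered by independent uniform marks in $[0,1]$. Error probabilities are averaged over the placement.

Let $Z$ be Matérn. Let the sensors be identical, with marginal law $P_Y$ and with $I(Y;Z(0))<\infty$ for a sensor at the origin. Under $\mathcal H_1$, let the readings be i.i.d. with law $\pi$, where $\mathrm{KL}(P_Y\|\pi)<\infty$. Define

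$$
D_m=\mathrm{KL}(P_Y\|\pi)+\int_0^1\mathbb E\,I(Y_0;Y_{\mathcal P_m(t)})\,dt.\tag{7}
$$

Here $Y_0$ is a reading at the origin, and $\mathcal P_m(t)$ consists of the $m$ points nearest to the origin in a Poisson process of intensity $t\lambda$. The information is computed for fixed locations, and the expectation is over the locations.

**Theorem 5 (Error Exponent).** The limit $D=\lim_m D_m$ exists. For every $\alpha\in(0,1)$,

$$
\lim_{n\to\infty}-\frac1n\log\beta^*(\alpha)=D .
$$

The nearest-neighbor detector attains an exponent of at least $D_m$, with vanishing type-I error, and

$$
0\le D-D_m\le\frac Cm\Big(1+\log_+\frac{\lambda}{m\kappa^d}\Big)^2 .\tag{8}
$$

*Proof:* See Appendix I. ∎

Thus the exponent of a noisy or quantized network is determined, up to the error (8), by configurations of $m+1$ sensors. The error bound is the same for all quantizers and noise levels. Designs can therefore be compared through (7) with a uniform guarantee.

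## VII. Conclusion

We have shown that log-concave readings of a regular Gaussian field are approximately Markov, uniformly in the placement and in the sensors. Nearest-neighbor dependency can therefore be derived from the field model, with an error of optimal order $1/m$ per sensor, and this error controls the loss in detection performance.

Several questions remain. We have not determined whether the squared logarithm in Theorem 2 is necessary. We approximate the likelihood only under the hypothesis that generates the data. A local detector for two correlated hypotheses, or for the orientation of the hypotheses used in [1], would need a bound under mismatch. Finally, quantized readings sent over links with bit errors do not generally have log-concave likelihoods, and are not covered.

## Appendix

We use three standard facts about Sobolev spaces.

**(S1)** Suppose $\zeta$ is supported in an open set $U$, at distance at least $\delta$ from its complement, and its derivatives of each order $j$ are $O(\delta^{-j})$. Then

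$$
|\zeta u|_s^2\le C\big(|u|_{s,U}^2+\delta^{-2s}\|u\|_{L^2(U)}^2\big).
$$

This is the usual multiplier bound, rescaled and summed over a cover of $\operatorname{supp}\zeta$ by balls of radius comparable to $\delta$.

**(S2)** On a ball of radius $r$, there is a polynomial $p$ of degree at most $\lceil s\rceil-1$ with $\sup|u-p|\le Cr^\nu|u|_s$. This follows from [21] and Sobolev embedding.

**(S3)** On a unit ball, the Hölder norm of $u$ with exponent $\alpha_0=\min(\nu,1)/2$ is at most $C(|u|_s+\sup|u|)$.

### A. Proof of Lemma 1

Divide $\{1<|x|<2\}$ into concentric open shells $U_\ell$, $\ell\in\mathbb Z$, whose radii increase with $\ell$ and whose widths $\delta_\ell$ are proportional to $(1+|\ell|)^{-2}$. Put

$$
e_\ell=|u|_{s,U_\ell}^2+\kappa^{2s}\|u\|_{L^2(U_\ell)}^2 .
$$

Divide each shell radially into seven equal parts. Let $\chi_\ell$ be a smooth radial function that decreases from $1$ to $0$ across the fourth part of $U_\ell$. Let $\zeta_\ell$ equal $1$ on parts three to five and be supported in parts two to six. Both take values in $[0,1]$ and have derivatives of order $j$ of size $O(\delta_\ell^{-j})$.

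*One shell.* With $f=\chi_\ell u$ and $g=(1-\chi_\ell)u$,

$$
\mathcal E(f,g)=\mathcal E(\zeta_\ell f,\zeta_\ell g)+\mathcal E((1-\zeta_\ell)f,g)+\mathcal E(\zeta_\ell f,(1-\zeta_\ell)g).
$$

By (2) and (S1), the first term is at most $C(e_\ell+\delta_\ell^{-2s}\|u\|_w^2)$ in absolute value.

In the other two terms, the supports are at distance at least $\delta_\ell/7$, and the first support lies in $B(2)$. For $x$ in the first support and $y$ in the second, $|x-y|\ge c\delta_\ell(1+|y|)$. By (3) and the Cauchy-Schwarz inequality, these terms are at most $C\delta_\ell^{-d-2s}\|u\|_w^2$ in absolute value. Hence

$$
\mathcal E(\chi_\ell u,(1-\chi_\ell)u)\ge-C_1e_\ell-C\delta_\ell^{-d-2s}\|u\|_w^2.\tag{9}
$$

*Two shells.* For $k<j$, the function $(\chi_j-\chi_k)u$ equals $u$ on every $U_\ell$ with $k<\ell<j$. The squared seminorm is superadditive over disjoint sets, so (2) gives

$$
\mathcal E((\chi_j-\chi_k)u)\ge c_0^{-1}\sum_{k<\ell<j}e_\ell.\tag{10}
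$$

*Averaging.* Let $(p_\ell)$ be the probability distribution proportional to $e^{-\eta|\ell|}$, and put $\chi=\sum_\ell p_\ell\chi_\ell$. The series converges with all its derivatives, because $1/\delta_\ell$ grows only polynomially. The variance identity for the quadratic form $\mathcal E$ gives

$$
\mathcal E(\chi u,(1-\chi)u)=\sum_\ell p_\ell\,\mathcal E(\chi_\ell u,(1-\chi_\ell)u)+\sum_{k<j}p_kp_j\,\mathcal E((\chi_j-\chi_k)u).
$$

After inserting (9) and (10), the coefficient of $e_\ell$ is

$$
c_0^{-1}\Big(\sum_{k<\ell}p_k\Big)\Big(\sum_{j>\ell}p_j\Big)-C_1p_\ell .
$$

For small $\eta$, one of the two sums is at least $1/3$ and the other equals $p_\ell/(e^\eta-1)$. Fix $\eta$ so small that all these coefficients are nonnegative. Since $\sum_\ell p_\ell\delta_\ell^{-d-2s}\le C$, the lemma follows. ∎

### B. Proof of Lemma 2

We use two results from optimal transport.

- For absolutely continuous laws with finite second moments, the optimal quadratic coupling is $X'=\nabla\psi(X)$ with $\psi$ convex. On a set of full $\mu$-measure, $\nabla\psi$ is injective, has a symmetric positive-definite derivative $M$, and satisfies $\mu(X)=\mu'(X')\det M$ [16].
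- Suppose a map $\Psi$ is injective and approximately differentiable, with positive Jacobian, on a set of full $\mu$-measure. Then $\Psi(X)$ has a density $f$, and $f(\Psi(X))\det\nabla\Psi(X)=\mu(X)$ almost surely [22, Lemma 5.5.3].

Regard $\chi$ as the diagonal matrix with entries $\chi(a)$, $a\in S$, and define

$$
A=\chi X'+(1-\chi)X,\qquad A'=\chi X+(1-\chi)X'.
$$

Then $A_b=X'_b$, and $A'$ agrees with $X'$ on the outer coordinates.

*Densities of $A$ and $A'$.* Rescaling the coordinates by $\sqrt{\omega_a}$ commutes with $\chi$. In this step we may therefore take $\omega_a=1$.

The maps $X\mapsto A$ and $X\mapsto A'$ are injective on the set of full measure above. Indeed, suppose $x$ and $y$ have the same image under one of them. Then $(x-y)_a(\nabla\psi(x)-\nabla\psi(y))_a\le0$ for every $a$. Convexity forces $\nabla\psi(x)=\nabla\psi(y)$, and so $x=y$.

Let $R$ be a random subset of $S$ containing each $a$ independently with probability $\chi(a)$. Write $M_R$ for the principal submatrix. By multilinearity of the determinant in the rows, the two Jacobians are

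$$
\det(\chi M+1-\chi)=\mathbb E_R\det M_R,\qquad \det(\chi+(1-\chi)M)=\mathbb E_R\det M_{S\setminus R}.
$$

Fischer's inequality states that $\det M_R\det M_{S\setminus R}\ge\det M$. By the Cauchy-Schwarz inequality, the product of the two Jacobians is therefore at least $\det M$. So $A$ and $A'$ have densities $f$ and $f'$ with

$$
f(A)f'(A')\le\frac{\mu(X)^2}{\det M}=\mu(X)\mu'(X').\tag{11}
$$

*Potentials.* Convexity gives

$$
V_a(A_a)+V_a(A'_a)\le V_a(X_a)+V_a(X'_a),
$$

and we have $V(A_b)=V(X'_b)$.

Put $u=JX$, $u'=JX'$ and $v=u'-u$. The functions $u+\chi v$ and $u'-\chi v$ interpolate $A$ and $A'$. By minimality of $J$ and Lemma 1,

$$
\begin{aligned}
A^T\Theta A+A'^T\Theta A'&\le\mathcal E(u+\chi v)+\mathcal E(u'-\chi v)\\
&=\mathcal E(u)+\mathcal E(u')-2\mathcal E(\chi v,(1-\chi)v)\\
&\le X^T\Theta X+X'^T\Theta X'+2C\|v\|_w^2 .
\end{aligned}
$$

Consequently,

$$
\mu'(A)\mu(A')\ge\mu(X)\mu'(X')\,e^{-C\|v\|_w^2}.\tag{12}
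$$

Divide (11) by (12), take logarithms, and take expectations. The negative part of a log-likelihood ratio is integrable, so

$$
\mathrm{KL}(f\|\mu')+\mathrm{KL}(f'\|\mu)\le C\,\mathbb E\|v\|_w^2 .
$$

The outer marginal of $f'$ is $\mu'_{\rm out}$. Drop the first term and apply data processing to the second. ∎

### C. Proof of Lemma 3

A $\lambda$-confined law $\sigma$ satisfies Talagrand's inequality $W_2^2(\cdot,\sigma)\le2\lambda\,\mathrm{KL}(\cdot\|\sigma)$ [23]. Its convolution with $\gamma_t$ is $(\lambda+t)$-confined [24].

Write $\mu_t=\mu*\gamma_t$ and $\mu'_t=\mu'*\gamma_t$. Then $W_2^2(\mu'_1,\mu_1)\le2(1+\lambda)K_0$.

Let $t=2^{-k}$ with $k\ge1$, and define the reverse kernels

$$
G_y(x)\propto\mu_t(x)e^{-|x-y|^2/2t},\qquad G'_y(x)\propto\mu'_t(x)e^{-|x-y|^2/2t}.
$$

They satisfy $\mu_{2t}G=\mu_t$ and $\mu'_{2t}G'=\mu'_t$. Each $G_y$ is $t$-confined.

Let $\bar g_y$ be the mean of $G_y$. Applying Talagrand's inequality in both directions gives

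$$
W_2^2(G_y,G_{y'})\le t\big[\mathrm{KL}(G_y\|G_{y'})+\mathrm{KL}(G_{y'}\|G_y)\big]=\langle y-y',\bar g_y-\bar g_{y'}\rangle .
$$

The last expression is at most $|y-y'|\,W_2(G_y,G_{y'})$. Thus $W_2(G_y,G_{y'})\le|y-y'|$, and the kernel $G$ does not increase $W_2$.

By Talagrand's inequality and the chain rule for divergence,

$$
W_2^2(\mu'_{2t}G',\mu'_{2t}G)\le2t\int\mathrm{KL}(G'_y\|G_y)\,\mu'_{2t}(dy)\le2tK_k .
$$

The triangle inequality now yields

$$
W_2(\mu'_t,\mu_t)\le W_2(\mu'_{2t},\mu_{2t})+\sqrt{2tK_k}.
$$

Sum over $k$ and let $t\to0$. ∎

### D. Proof of Lemma 4

*Moments of $Z^\circ$.* For a finite linear combination $L$ of point evaluations,

$$
\operatorname{Var}L(Z^\circ)=\sup\Big\{L(u)^2:\ \mathcal E(u)+\sum_lu(z_l)^2\le1\Big\}.
$$

Let $u$ be admissible in this supremum, and put $k=\lceil s\rceil-1$. Let $p_j$ be the polynomial given by (S2) on $B(2^j)$. By unisolvence, $p_0$ is bounded by $C$ on $B(1)$. The polynomial $p_{j+1}-p_j$ is bounded by $C2^{j\nu}$ on $B(2^j)$, and hence by $C2^{j\nu+(l-j)k}$ on $B(2^l)$ for $l\ge j$.

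Fix $s'$ with $\max(\nu,k)<s'<s$. Summing over $j$ gives $|u(x)|\le C(1+|x|)^{s'}$. Together with (S3), this shows that, for $|x-y|\le1$,

$$
\begin{aligned}
\operatorname{Var}Z^\circ(x)&\le C\min\{(1+|x|)^{2s'},\kappa^{-2\nu}\},\\
\operatorname{Var}(Z^\circ(x)-Z^\circ(y))&\le C|x-y|^{2\alpha_0}(1+|x|)^{2s'}.
\end{aligned}\tag{13}
$$

Note that $(1+|x|)^{2s'}w(x)$ is integrable.

*Construction.* Choose a large ball $B(r_0)$ containing the given locations. Choose a finite set $S\subset B(r_0)$ that contains them and the $z_l$, and that comes within distance $h\le1$ of every point of the ball.

Let $\omega_a$ be the integral of $w$ over the Voronoi cell of $a$ in $B(r_0)$. Let $\Pi z$ equal $z_a$ on that cell, and zero outside the ball. Then $\|\Pi z\|_w=|z|_\omega$.

Since $z_l\in S$, we have $JZ^\circ_S=\mathbb E[Z^\circ\mid Z_S,T]$. By Jensen's inequality,

$$
\mathbb E\|(J-\Pi)Z^\circ_S\|_w^2\le\mathbb E\|Z^\circ-\Pi Z^\circ_S\|_w^2 .
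$$

By (13), this is at most $\epsilon$ when $r_0$ is large and $h$ is small.

*Eigenvalues.* By (13), $\sum_j\lambda_j\le C\min(1,\kappa^{-2\nu})$.

For an integer $l\ge0$, approximate $Z^\circ(a)$ by zero if $|a|>2^l$. Otherwise, approximate it by the value of $Z^\circ$ at the nearest point of the lattice $(2^{-l}/\sqrt d)\mathbb Z^d$. The approximation lies in a fixed subspace of $\mathbb R^S$ of dimension at most $C4^{ld}$. By (13), its mean squared error in $|\cdot|_\omega$ is at most $C2^{-\tau l}$, where $\tau=2\min(\alpha_0,s-s')$. Hence

$$
\sum_{j>C4^{ld}}\lambda_j\le C2^{-\tau l}.
$$

Choose $\theta_0<1$ with $2d(1-\theta_0)<\tau\theta_0$. Hölder's inequality on the successive blocks of indices gives $\sum_j\lambda_j^{\theta_0}\le C$. With $\theta=(1+\theta_0)/2$, the Cauchy-Schwarz inequality gives

$$
\sum_j\lambda_j^\theta\le\Big(\sum_j\lambda_j^{\theta_0}\Big)^{1/2}\Big(\sum_j\lambda_j\Big)^{1/2}\le C\min(1,\kappa^{-\nu}).\qquad∎
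$$

### E. Proof of Theorem 1

By rescaling, assume that the ball is $B(1)$. All sums over $i$ below run over the sensors in $B(1)$. We start from

$$
I(Y_i;Y_{<i}\mid Y_{\mathcal N_i})\le I(Y_i;T\mid Y_{\mathcal N_i})+I(Y_i;Y_{<i}\mid Y_{\mathcal N_i},T).\tag{14}
$$

The first terms on the right occur in the chain-rule expansion of the information between $T$ and all the readings in $B(2)$. Their sum is therefore at most

$$
I(Z;T)\le\frac q2\log(1+C\kappa^{-2\nu})\le C\varphi(\kappa).
$$

For the second terms, apply Lemma 4 to the sensor locations. Let $\mu_i$ be the posterior law of $Z_S$ given $(Y_{\mathcal N_i},T)$. Let $\mu_i'$ be its posterior law given $(Y_{\mathcal N_i},T,Y_i)$. Almost surely, these laws have the form required in Lemma 2, with $b=x_i$.

The predecessors of $i$ that are not in $\mathcal N_i$ lie outside $B(2)$. Their readings depend on $Z_S$ only through the outer coordinates. Data processing gives

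$$
I(Y_i;Y_{<i}\mid Y_{\mathcal N_i},T)\le\mathbb E\,\mathrm{KL}(\mu'_{i,\rm out}\|\mu_{i,\rm out}).
$$

In Lemma 2, put $\bar z=\mathbb E[Z_S\mid T]$ and write

$$
J(X'-X)=\Pi(X'-X)+(J-\Pi)(X'-\bar z)-(J-\Pi)(X-\bar z).
$$

After averaging over the readings, both $X-\bar z$ and $X'-\bar z$ have the law of $Z_S^\circ$. Therefore

$$
I(Y_i;Y_{<i}\mid Y_{\mathcal N_i},T)\le C\,\mathbb E\,W_2^2(\mu_i',\mu_i)+C\epsilon,\tag{15}
$$

where $W_2$ is taken in the norm $|\cdot|_\omega$.

In this norm, $\mu_i$ is $\lambda_1$-confined, and $\lambda_1\le C$. Let $F_k$ be $Z_S$ plus independent Gaussian noise of variance $2^{-k}/\omega_a$ in coordinate $a$. The divergence $K_k$ of Lemma 3, for the pair $(\mu'_i,\mu_i)$, has expectation $I(Y_i;F_k\mid Y_{\mathcal N_i},T)$. By the chain rule over the readings in $B(2)$, and by data processing,

$$
\sum_iI(Y_i;F_k\mid Y_{\mathcal N_i},T)\le I(Z_S;F_k\mid T)=\frac12\sum_j\log(1+2^k\lambda_j).
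$$

Since $\log(1+x)\le x^\theta/\theta$, Lemma 4 bounds this by $C2^{k\theta}\min(1,\kappa^{-\nu})$. Lemma 3 and Minkowski's inequality give

$$
\Big(\sum_i\mathbb E\,W_2^2(\mu_i',\mu_i)\Big)^{1/2}\le C\min(1,\kappa^{-\nu})^{1/2}\sum_{k\ge0}2^{-k(1-\theta)/2}.
$$

The series converges because $\theta<1$.

The second terms in (14) thus sum to at most $C\min(1,\kappa^{-\nu})+Cn\epsilon$. Letting $\epsilon\to0$ proves (4). For (5), put the inner sensors last in the ordering and use the chain rule. ∎

### F. Proof of Theorem 2

The terms of (6) with $i\le m+1$ vanish. For every other $i$, let $r_i$ be the distance to its farthest parent. Let $r$ be the power of two with $4r\le r_i<8r$. Choose $c\in(r/\sqrt d)\mathbb Z^d$ with $|x_i-c|\le r/2$, and assign $i$ to the group $(c,r)$.

Every predecessor in $B(c,2r)$ is at distance less than $r_i$ from $x_i$, so it is a parent. Moving predecessors into the conditioning set cannot increase $I(Y_i;Y_{<i}\mid\cdot)$. By Theorem 1, the group contributes at most $C\varphi(\kappa r)$ to (6).

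If the group is nonempty, then $B(c,9r)$ contains a member of the group and its $m$ parents. Each of these $m+1$ sensors $j$ has $\rho_j\le18r$. Charge $C\varphi(\kappa r)/m$ to each of them.

For a fixed $r$, a sensor is charged by at most $C$ centers $c$. Therefore

$$
\Delta_m\le\frac Cm\sum_{j=1}^n\ \sum_{l\in\mathbb Z:\ 2^l\ge\rho_j/18}\varphi(\kappa2^l).
$$

The terms with $\kappa2^l\ge1$ are bounded by a geometric series. The remaining terms are at most $C(1+\log_+(1/\kappa\rho_j))$ in number, and each obeys the same bound. ∎

### G. Proof of Theorem 3

Normalize the field to unit variance. In a cube of diameter $1/\kappa$, all correlations are at least some $c_1=c_1(\nu)>0$. Let $M\ge4$ be the least $d$th power of an integer with $M\ge16m/c_1^2$. Take a regular grid on a large cube tiled by such cubes, with $M$ sensors in each tile. Then $M\le Cm$ and $\kappa\rho_i\ge c$.

Let $Y_i=Z(x_i)/\sqrt M+N_i$, with independent standard Gaussian noise. The covariance matrix of any set of readings dominates the identity, and the cross-covariances are at most $1/M$. Conditioning on any $m$ readings therefore reduces the variance of $Y_i$ by at most

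$$
\frac m{M^2}\le\frac{c_1^2}{16M}.
$$

In any ordering, at least half of the sensors have $k\ge M/4$ predecessors in their own tile. The sum of these $k$ readings has variance at most $2k$, and its covariance with $Y_i$ is at least $kc_1/M$. Conditioning on all predecessors therefore reduces the variance by at least $c_1^2/(8M)$.

Since $\operatorname{Var}Y_i\le2$, each of these sensors contributes at least $\frac12\log(1+c_1^2/(32M))\ge c/m$ to (6). ∎

### H. Proof of Theorem 4

Let $L=\log(p/p_1)$. For every $t$, a change of measure gives

$$
\beta^*(\alpha)\ge e^{-t}\big(P(L\le t)-\alpha\big).\tag{16}
$$

With $t=\log(\delta/\beta^*(\alpha))$, this yields $P(L\le t)\le\alpha+\delta$.

Since $\mathbb E_P[q_m/p]\le1$, we have

$$
\mathbb E_P\log_+(p/q_m)\le\Delta_m+1,\qquad \mathbb E_P|\log(p/q_m)|\le\Delta_m+2.\tag{17}
$$

By Markov's inequality, $\log(p/q_m)$ exceeds $(\Delta_m+1)/\delta$ with probability at most $\delta$ under $P$.

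Use the threshold $t'=t-(\Delta_m+1)/\delta$. The type-I error is then at most $\alpha+2\delta$. Because $q_m$ is a probability density,

$$
P_1\big(\log(q_m/p_1)>t'\big)\le e^{-t'}.\tag{18}
$$

This is the claimed bound. ∎

### I. Proof of Theorem 5

Let $L_n=\log(p/p_1)$ and $L_{n,m}=\log(q_m/p_1)$. All expectations are under $\mathcal H_0$.

*Convergence of the local statistic.* The statistic $L_{n,m}$ is the sum of the terms $\log[p(Y_i\mid Y_{\mathrm{pa}(i)})/\pi(Y_i)]$. Given the locations and marks, such a term has mean $\mathrm{KL}(P_Y\|\pi)+I(Y_i;Y_{\mathrm{pa}(i)})$. By data processing and the argument for (17), its absolute mean is at most

$$
\mathrm{KL}(P_Y\|\pi)+I(Y;Z(0))+2 .
$$

Extend the marked Poisson process to all of $\mathbb R^d$, and define the same terms with parents chosen in the whole space. The distance to the $m$th nearest predecessor is almost surely finite. Hence the expected fraction of sensors in the cube whose parents change tends to zero. By the absolute bound above, the change in $L_{n,m}/n$ tends to zero in $L^1$.

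The Matérn field and the independent marked Poisson process are mixing, so they are jointly ergodic. By the spatial ergodic theorem [25], the normalized sum of an integrable translation-invariant functional converges in $L^1$ to its mean at a typical point. The predecessors of a typical point with mark $t$ form a Poisson process of intensity $t\lambda$. Thus $L_{n,m}/n\to D_m$ in $L^1$.

*Approximation error.* Each $\rho_i$ is at least the distance $\rho$ to the $m$th nearest point in the whole space. At a typical point, $\lambda\operatorname{vol}B(\rho)$ has the Gamma distribution with shape $m$ and unit scale. A variable $\xi$ with this distribution satisfies $\mathbb E\log_+^2(m/\xi)\le C$.

Let $\epsilon_m$ denote the right side of (8). Theorem 2 gives $\mathbb E\Delta_m\le n\epsilon_m$. By (17),

$$
\limsup_{n\to\infty}\mathbb E|L_n/n-D_m|\le\epsilon_m .
$$

Since $\epsilon_m\to0$, the sequence $D_m$ is Cauchy. Its limit $D$ satisfies $|D-D_m|\le\epsilon_m$, and $L_n/n\to D$ in $L^1$. By (7), $D_m$ is nondecreasing in $m$. This proves (8).

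*Exponents.* Apply (16) to the joint law of the locations and readings, with $t=n(D+\delta)$. It shows that the optimal exponent is at most $D+\delta$, for every $\delta>0$.

Conversely, choose $\delta_n\to0$ slowly, and accept $\mathcal H_0$ when $L_{n,m}>n(D_m-\delta_n)$. The type-I error tends to zero. By (18), the exponent is at least $D_m$. Letting $m\to\infty$ shows that the optimal exponent equals $D$. ∎
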